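\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\1{\mathbf 1}
\def\H{\mathcal H}
\def\F{\mathcal F}
\def\e{\mathbf e}
\DeclareMathOperator{\dist}{dist}

\title[Averaged excess in a free interface problem]{Averaged excess and the singular set\\ of a free interface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Philippis and Figalli that the singular set of an optimal interface between two conductors is porous and has Hausdorff and Minkowski dimension less than $n-1$. Comparing the minimizer with the level sets of its mollified indicator function bounds the excess on average. The singular set is then estimated by counting balls.
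\end{abstract}

\maketitle

\section{Introduction}

Fix an open set $\Omega\subset\R^n$, $n\ge2$, and constants $\eps>0$ and $0<\alpha<\beta$. To a function $u\in W^{1,2}(\Omega)$ and a set $E\subset\Omega$ of finite perimeter in $\Omega$ we associate the energy
\[
\F^{\alpha,\beta}_\eps(u,E):=\eps\,P(E,\Omega)+\int_\Omega a_E|\nabla u|^2,
\qquad a_E:=\beta\1_E+\alpha\1_{\Omega\setminus E}.
\]
The pair $(u,E)$ is a \emph{$(\Lambda,r_0)$-minimizer} in $\Omega$ if
\[
\F^{\alpha,\beta}_\eps(u,E)\le \F^{\alpha,\beta}_\eps(v,F)+\Lambda|E\Delta F|
\]
whenever $E\Delta F\Subset B_{x,r}\Subset\Omega$, $v=u$ outside $B_{x,r}$, and $r\le r_0$. Here $B_{x,r}$ is the open ball with center $x$ and radius $r$, and $B_r:=B_{0,r}$. As usual, $E$ is modified on a null set so that $\partial E\cap\Omega$ is the support of the measure $\mu_E:=D\1_E$. The \emph{singular set} $\Sigma(E)$ consists of the points of $\partial E\cap\Omega$ near which $\partial E$ is not a $C^{1,\gamma}$ hypersurface for any $\gamma\in(0,1)$.

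The study of this problem was begun by Ambrosio and Buttazzo \cite{AB} and by Lin \cite{L}, who proved an $\eps$-regularity theorem and deduced from it that $\H^{n-1}(\Sigma(E))=0$. This note gives a new proof of the following improvement, due to De Philippis and Figalli \cite{DF} and, for the Hausdorff dimension, independently to Fusco and Julin \cite{FJ}.

\begin{theorem}\label{thm:dim}
For some $\kappa=\kappa(n,\beta/\alpha)>0$, all $(\Lambda,r_0)$-minimizers of $\F^{\alpha,\beta}_\eps$ in $\Omega$ satisfy
\[
\dim_\H\Sigma(E)\le n-1-\kappa .
\]
Moreover, if $K\subset\Omega$ is compact, the $r$-neighborhood of $\Sigma(E)\cap K$ has volume $O(r^{1+\kappa})$ as $r\to0$.
\end{theorem}

In \cite{DF} this is derived from a porosity theorem. We prove that theorem as well, with the same dependence of the constants.

\begin{definition}\label{def:por}
A subset $\Sigma$ of a set $K$ is \emph{$(\sigma,\hat\varrho)$-porous in $K$} if, given $x\in K$ and $0<\varrho\le\hat\varrho$, one can find $y\in K\cap B_{x,\varrho}$ and $r\in(\sigma\varrho,\varrho)$ with $B_{y,r}\cap\Sigma=\emptyset$.
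\end{definition}

We write $D_u(x,r):=r^{1-n}\int_{B_{x,r}}|\nabla u|^2$ and $D_u(r):=D_u(0,r)$.

\begin{theorem}\label{thm:por}
Let $(u,E)$ be a $(\Lambda,r_0)$-minimizer of $\F^{\alpha,\beta}_\eps$ in $B_1$. Then $\Sigma(E)\cap\overline B_{1/2}$ is $(\sigma,\hat\varrho)$-porous in $\partial E\cap B_1$, with positive constants
\[
\sigma=\sigma(n,\beta/\alpha),\qquad
\hat\varrho=\hat\varrho\big(n,r_0,\Lambda/\eps,\alpha D_u(1)/\eps\big).
\]
\end{theorem}

Both earlier proofs of Theorem \ref{thm:dim} start from $\eps$-regularity and then pass to limits of rescaled minimizers. In \cite{DF}, porosity is obtained by contradiction, using the compactness of minimizers, the existence of regular points in the limit, and the stability of such points. The dimension bound then comes from the theory of porous subsets of Ahlfors regular sets. In \cite{FJ}, as in the work of Ambrosio, Fusco and Hutchinson \cite{AFH} on the Mumford--Shah functional, the higher integrability of $\nabla u$ controls the set where $D_u(x,r)\not\to0$. At the other points blow-ups minimize the perimeter, and one transfers to $E$ the known bound on the singular set of minimal boundaries. Extensions to more general energies are given in \cite{EL,ELP}.

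\medskip

Our proof is a direct comparison at a single scale. Let $f(x)$ be the proportion of $B_{x,r}$ occupied by $E$. If we ignore the boundary of $\Omega$, Fubini's theorem gives
\[
P(E)-\int|\nabla f|=\frac1{|B_r|}\int\Big(|\mu_E|(B_{x,r})-|\mu_E(B_{x,r})|\Big)\,dx .
\]
The integrand on the right is $r^{n-1}$ times the excess of $E$ in $B_{x,r}$. By the coarea formula, the left side is the average perimeter saved when $E$ is replaced by a superlevel set of $f$. This replacement moves a volume of order $r$. Since $|\nabla u|^2\in L^p_{\rm loc}$ for some $p>1$, minimality limits the saving to $Cr^{\kappa}$, where $\kappa=1-1/p$. Hence at most $Cr^{1+\kappa-n}$ disjoint balls of radius $r$ have a large excess. H\"older's inequality does the same for the Dirichlet energy, and Theorem \ref{thm:dim} follows. The same count gives Theorem \ref{thm:por}, because so few balls can carry only a small amount of perimeter.

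Apart from basic facts on $BV$ and harmonic functions, we quote two results. One is Meyers' estimate for linear elliptic equations. The other is Lin's $\eps$-regularity theorem, the common starting point of all three proofs. From there on we need no compactness or blow-up of minimizers, no lower density bound, no information on singular minimal boundaries, and no theorem on the dimension of porous sets. The price is that our exponent $1-1/p$ is smaller than the exponent $p-1$ found in \cite{FJ} for the Hausdorff dimension.

The use of level sets of a mollified indicator function goes back to De Giorgi, who approximated almost flat minimal boundaries in this way; see \cite{G}. Here it is applied with no flatness assumption. Estimating a singular set through the power decay of an integrated excess is the principle behind the fractional differentiability method for multiple integrals; see Kristensen and Mingione \cite{KM} and, for quasiconvex integrals, the recent paper \cite{DKMS}. The estimates in Sections \ref{ss:scaling}--\ref{ss:u} are known, and the new step is Lemma \ref{lem:excess}.

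\medskip

Section \ref{sec:prelim} contains these estimates and ends with the count of singular balls. Both theorems are deduced in Section \ref{sec:proofs}.

\section{Preliminaries and main lemmas}\label{sec:prelim}

Throughout, $b:=\beta/\alpha$ and $\omega_n:=|B_1|$. We refer to \cite{AFP} for $BV$ functions.

\subsection{Scaling}\label{ss:scaling}
By a \emph{normalized minimizer} we mean a $(1,1)$-minimizer of $\F^{1,b}_1$ in $B_1$. Let $(u,E)$ be a $(\Lambda,r_0)$-minimizer of $\F_\eps^{\alpha,\beta}$ in $\Omega$, and let $B_{x,\varrho}\subset\Omega$ with $\varrho\le\min\{r_0,\eps/\Lambda\}$. A change of variables shows that
\[
u^{x,\varrho}(y):=\sqrt{\frac{\alpha}{\eps\varrho}}\;u(x+\varrho y),\qquad E^{x,\varrho}:=\frac{E-x}{\varrho}
\]
form a normalized minimizer, and that
\begin{equation}\label{eq:scaling}
D_{u^{x,\varrho}}(t)=\frac\alpha\eps\,D_u(x,t\varrho)\qquad\text{for }0<t\le1 .
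\end{equation}

\subsection{Variations of the set}
Let $(u,E)$ be a normalized minimizer. Comparison with $(u,F)$ gives
\begin{equation}\label{eq:H}
P(E,B_1)\le P(F,B_1)+\int_{E\Delta F}H\qquad\text{whenever }E\Delta F\Subset B_1,
\end{equation}
with $H:=1+b|\nabla u|^2$. Comparison with $(u,E\setminus B_{x,r})$ gives
\begin{equation}\label{eq:upper}
P(E,B_{x,r})+(b-1)\int_{E\cap B_{x,r}}|\nabla u|^2\le n\omega_nr^{n-1}+\omega_nr^n\le(n+1)\omega_nr^{n-1}
\end{equation}
for $B_{x,r}\Subset B_1$, and then for all $B_{x,r}\subset B_1$ by monotone convergence.

\subsection{Estimates for $u$}\label{ss:u}
A normalized minimizer solves $\operatorname{div}(a_E\nabla u)=0$ weakly in $B_1$, with $1\le a_E\le b$. Meyers' theorem \cite{M}, which holds for any measurable coefficient between $1$ and $b$, provides $p=p(n,b)\in(1,\infty)$ such that
\begin{equation}\label{eq:meyers}
\big\||\nabla u|^2\big\|_{L^p(B_{1/2})}\le C(n,b)\,D_u(1).
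\end{equation}
We fix this $p$ and set
\[
\kappa:=1-1/p\in(0,1).
\]
By H\"older's inequality,
\begin{equation}\label{eq:small}
\int_A|\nabla u|^2\le C(n,b)\,D_u(1)\,|A|^\kappa\qquad\text{for every measurable }A\subset B_{1/2}.
\end{equation}

The next lemma is needed only for Theorem \ref{thm:por}. It is the usual harmonic comparison; compare \cite{L}, \cite[Lemmas 2.1 and 2.2]{DF} and \cite[Proposition 2.4]{FJ}.

\begin{lemma}\label{lem:harm}
Let $(u,E)$ be a normalized minimizer, and let $G$ be either $E$ or $B_1\setminus E$. Then, for $0<t\le r\le1$,
\begin{equation}\label{eq:harm}
D_u(t)\le \frac{2t}{r}\,D_u(r)+2(b-1)^2\,t^{1-n}\int_{G\cap B_r}|\nabla u|^2 .
\end{equation}
Consequently there is $C_0=C_0(n,b)$ such that
\begin{equation}\label{eq:energy}
D_u(t)\le 4^n\sqrt t\,D_u(1)+C_0\qquad\text{for }0<t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in u+W^{1,2}_0(B_r)$ be harmonic, and let $c\in\{1,b\}$ be the value of $a_E$ outside $G$. Testing the equations for $v$ and $u$ with $u-v$, we find
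\[
c\int_{B_r}|\nabla(u-v)|^2=\int_{B_r}(c-a_E)\nabla u\cdot\nabla(u-v).
\]
Since $|c-a_E|=(b-1)\1_G$, it follows that $\int_{B_r}|\nabla(u-v)|^2\le(b-1)^2\int_{G\cap B_r}|\nabla u|^2$. Also $\int_{B_t}|\nabla v|^2\le(t/r)^n\int_{B_r}|\nabla u|^2$, because $|\nabla v|^2$ is subharmonic and $v$ minimizes the Dirichlet integral. These two bounds give \eqref{eq:harm}.

For $G=E$, \eqref{eq:harm} and \eqref{eq:upper} yield $D_u(r/4)\le\frac12D_u(r)+\frac12C_0$ for some $C_0(n,b)$, and hence $D_u(4^{-k}r)\le2^{-k}D_u(r)+C_0$ for all integers $k\ge0$. To get \eqref{eq:energy}, write $t=4^{-k}r$ with $1/4<r\le1$, and use $2^{-k}\le2\sqrt t$ and $D_u(r)\le4^{n-1}D_u(1)$.
\end{proof}

\subsection{The averaged excess}
The \emph{excess} of $E$ in a ball $B_{x,r}$, whose center need not lie on $\partial E$, is
\[
\e(x,r):=\min_{|\nu|=1}\frac1{r^{n-1}}\int_{\partial^*E\cap B_{x,r}}\frac{|\nu_E-\nu|^2}2\,d\H^{n-1}
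=\frac{|\mu_E|(B_{x,r})-|\mu_E(B_{x,r})|}{r^{n-1}} .
\]
Here $\partial^*E$ is the reduced boundary and $\nu_E$ its unit normal. The two expressions agree because $|\nu_E-\nu|^2/2=1-\nu_E\cdot\nu$. The first one shows that
\begin{equation}\label{eq:mono}
\e(x,r)\le2^{n-1}\e(y,2r)\qquad\text{for all }y\in B_{x,r}.
\end{equation}

\begin{lemma}\label{lem:excess}
Let $E$ be any set with $P:=P(E,B_1)<\infty$ that satisfies \eqref{eq:H} for some function $H\ge0$. Then, for $0<r\le1/4$,
\[
\frac1{\omega_nr}\int_{B_{1/4}}\e(x,r)\,dx\le10\,rP+\|H\|_{L^p(B_{1/2})}(rP)^\kappa .
\]
\end{lemma}

\begin{proof}
For $x\in B_{1/2}$ let $f(x):=|E\cap B_{x,r}|/|B_r|$. This is the convolution of $\1_E$ with $\1_{B_r}/|B_r|$, so $f$ is Lipschitz and
\begin{equation}\label{eq:f}
\nabla f(x)=\frac{\mu_E(B_{x,r})}{|B_r|}\quad\text{a.e.},\qquad\qquad\int_{B_{1/2}}|f-\1_E|\le rP .
\end{equation}
(The inequality is the average over $h\in B_r$ of the translation estimate $\int_{B_{1/2}}|\1_E(x+h)-\1_E(x)|\,dx\le|h|P$.) Choose $\varphi\in C^1_c(B_{1/2})$ with $0\le\varphi\le1$, $\varphi=1$ on $B_{1/4}$ and $|\nabla\varphi|\le5$, and set
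\[
g:=\varphi f+(1-\varphi)\1_E,\qquad F_t:=\{g>t\}\quad\text{for }0<t<1 .
\]
Then $0\le g\le 1$, $E\Delta F_t\subset\operatorname{spt}\varphi$, and $\int_0^1\1_{E\Delta F_t}\,dt=|g-\1_E|=\varphi|f-\1_E|$. We use \eqref{eq:H} with $F=F_t$ and integrate in $t$. By the coarea formula,
\[
P\le|Dg|(B_1)+\int_{B_{1/2}}H\,|f-\1_E| .
\]
Since $Dg=(1-\varphi)\mu_E+\big(\varphi\nabla f+(f-\1_E)\nabla\varphi\big)\,dx$, this implies
\begin{equation}\label{eq:a}
\begin{split}
\int\varphi\,d|\mu_E|-\int\varphi\,|\nabla f|\,dx&\le\int_{B_{1/2}}(5+H)\,|f-\1_E|\\
&\le5\,rP+\|H\|_{L^p(B_{1/2})}(rP)^\kappa .
\end{split}
\end{equation}
The last step uses \eqref{eq:f}, H\"older's inequality and $|f-\1_E|\le1$. On the other hand, the mean of $\varphi$ over $B_{y,r}$ is at most $\varphi(y)+5r$, so Fubini's theorem gives
\begin{equation}\label{eq:b}
\int\varphi(x)\,\frac{|\mu_E|(B_{x,r})}{|B_r|}\,dx-\int\varphi\,d|\mu_E|\le5\,rP .
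\end{equation}
By \eqref{eq:f}, the left sides of \eqref{eq:a} and \eqref{eq:b} add up to $\frac1{\omega_nr}\int\varphi(x)\,\e(x,r)\,dx$. As $\e\ge0$ and $\varphi\ge\1_{B_{1/4}}$, the lemma follows.
\end{proof}

\subsection{The $\eps$-regularity theorem and the number of singular balls}
The following theorem is due to Lin \cite[Section 5]{L}. For the form stated here, with the volume term and the above normalization of the excess, see the proof of Theorem 1.2(a) in \cite[Section 4]{FJ}.\footnote{In \cite{FJ} constants may also depend on a subdomain and on a bound for $\|\nabla u\|_{L^2}$. Scaling removes this dependence. Let $\delta_0\le1/2$ be a threshold that works for balls in $B_{1/2}$ and normalized minimizers with $D_u(1)\le1$. Rescaling $B_{x,r}$ to $B_1$ and using this threshold in $B_{\delta_0/2}$ gives the statement with $\delta=(\delta_0/2)^n$.}

\begin{theorem}\label{thm:eps}
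There is $\delta=\delta(n,b)\in(0,1/8)$ with the following property. If $(u,E)$ is a normalized minimizer, $x\in\partial E$, $B_{x,r}\subset B_1$, and
\[
r+D_u(x,r)+\e(x,r)\le\delta,
\]
then $x\notin\Sigma(E)$.
\end{theorem}

\begin{lemma}\label{lem:count}
Let $(u,E)$ be a normalized minimizer with $D_u(1)\le M$, and let $0<r\le\delta/2$. Then $\Sigma(E)\cap B_{1/8}$ can be covered by $N$ balls of radius $2r$ centered in $B_{1/8}$, where
\[
Nr^{n-1}\le C(n,b,M)\,r^\kappa .
\]
\end{lemma}

\begin{proof}
Take a maximal family of disjoint balls $B_{x_1,r},\dots,B_{x_N,r}$ centered in $\Sigma(E)\cap B_{1/8}$. They lie in $B_{1/4}$, and the balls $B_{x_i,2r}$ cover $\Sigma(E)\cap B_{1/8}$. Let $C$ denote constants depending only on $n,b,M$. By \eqref{eq:upper} and \eqref{eq:meyers} we have $P(E,B_1)+\|H\|_{L^p(B_{1/2})}\le C$ for $H=1+b|\nabla u|^2$. Averaging \eqref{eq:mono} over each ball and applying Lemma \ref{lem:excess}, we get
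\[
r^{n-1}\sum_i\e(x_i,r)\le\frac Cr\int_{B_{1/4}}\e(y,2r)\,dy\le Cr^\kappa .
\]
Put $m:=Nr^{n-1}$. The union of the balls has volume $\omega_nmr$, so \eqref{eq:small} gives
\[
r^{n-1}\sum_iD_u(x_i,r)\le C(mr)^\kappa .
\]
By Theorem \ref{thm:eps}, $D_u(x_i,r)+\e(x_i,r)\ge\delta/2$ for each $i$. Therefore
\[
m\le Cr^\kappa(1+m^\kappa).
\]
Since $\kappa<1$ and $r\le1$, this implies first that $m\le C$, and then that $m\le Cr^\kappa$.
\end{proof}

\section{Proofs of Theorems \ref{thm:dim} and \ref{thm:por}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Cover the compact set $K\subset\Omega$ by finitely many balls $B_{x,\varrho/8}$ with $B_{x,\varrho}\subset\Omega$ and $\varrho\le\min\{r_0,\eps/\Lambda\}$, and apply Lemma \ref{lem:count} to each pair $(u^{x,\varrho},E^{x,\varrho})$. It follows that, as $r\to0$, the set $\Sigma(E)\cap K$ is covered by $O(r^{1+\kappa-n})$ balls of radius $r$. Hence its $r$-neighborhood has volume $O(r^{1+\kappa})$, and $\H^{n-1-\kappa}(\Sigma(E)\cap K)<\infty$. Since $\Omega$ is a countable union of compact sets, $\dim_\H\Sigma(E)\le n-1-\kappa$.
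\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:por}]
\emph{Step 1: the unit scale.} We claim that there is $s=s(n,b)\in(0,\delta/2]$ with the following property: for every normalized minimizer with $D_u(1)\le C_0+1$ and $0\in\Sigma(E)$, some ball $B_{y,s}$ with $y\in\partial E\cap B_{1/16}$ is disjoint from $\Sigma(E)$.

In this step $C$ depends only on $n$ and $b$. Let $0<s\le\delta/2$, and suppose that all these balls meet $\Sigma(E)$, necessarily inside $B_{1/8}$. By Lemma \ref{lem:count}, $\partial E\cap B_{1/16}$ is then covered by at most $Cs^{1+\kappa-n}$ balls of radius $3s$ centered in $B_{1/8}$. Thus, by \eqref{eq:upper},
\[
P(E,B_{1/16})\le Cs^\kappa .
\]
By the Poincar\'e inequality in $BV$, one of the sets $G=E$ and $G=B_1\setminus E$ satisfies $|G\cap B_{1/16}|\le Cs^\kappa$, and then $\int_{G\cap B_{1/16}}|\nabla u|^2\le Cs^{\kappa^2}$ by \eqref{eq:small}. For $0<t\le1/16$ we now use Theorem \ref{thm:eps} at the singular point $0$, inequality \eqref{eq:harm} with $r=1/16$, and the trivial bound $\e(0,t)\le t^{1-n}P(E,B_{1/16})$. They give
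\[
\delta<t+D_u(t)+\e(0,t)\le Ct+Ct^{1-n}s^{\kappa^2}.
\]
Fixing $t=t(n,b)$ so that $Ct\le\delta/2$, we obtain a positive lower bound for $s$ that depends only on $n$ and $b$. Any smaller $s$ proves the claim.

\medskip
\noindent\emph{Step 2: rescaling.} Let $(u,E)$ be as in the theorem. Put $\Sigma:=\Sigma(E)\cap\overline B_{1/2}$ and
\[
\sigma:=\frac s2,\qquad R:=\min\Big\{\frac12,\,r_0,\,\frac\eps\Lambda\Big\},\qquad
\hat\varrho:=R\Big(1+4^nR^{1-n}\,\frac{\alpha D_u(1)}\eps\Big)^{-2}.
\]
Let $x\in\partial E\cap B_1$ and $0<\varrho\le\hat\varrho$. If $B_{x,\varrho/2}$ misses $\Sigma$, it is the ball required in Definition \ref{def:por}. Otherwise pick $z\in\Sigma\cap B_{x,\varrho/2}$. Then $B_{z,R}\subset B_1$, and \eqref{eq:scaling} and \eqref{eq:energy} give
\[
D_{u^{z,\varrho}}(1)=D_{u^{z,R}}(\varrho/R)\le4^n\sqrt{\varrho/R}\;R^{1-n}\,\frac{\alpha D_u(1)}\eps+C_0\le1+C_0 .
\]
So Step 1 applies to $(u^{z,\varrho},E^{z,\varrho})$. It provides a point $y\in\partial E\cap B_{z,\varrho/16}\subset B_{x,\varrho}\cap B_1$ such that $B_{y,s\varrho}$ misses $\Sigma$. Since $\sigma\varrho<s\varrho<\varrho$, the proof is complete.
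\end{proof}

\end{document}
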